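\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ga}{\gamma}
\newcommand{\tg}{\tilde\gamma}
\newcommand{\dd}{\mathrm d}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

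\title[An open harmonic chain with arbitrary noise strength]{An open harmonic chain with arbitrary noise strength: energy profile, local equilibrium and fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a harmonic chain with random exchanges of kinetic energy, placed between two Langevin thermostats and pulled at one end. Komorowski, Olla and Simon obtained its averaged stationary energy profile when the strength $\ga$ of the noise equals $1$, and conjectured the profile for every $\ga>0$. We prove that this profile is correct, with an error of the optimal order $1/n$ at every site of a chain of length $n$. We also show that the stationary state is in local equilibrium, and that stretch and energy satisfy a central limit theorem with long range correlations. Finally, for every $\ga>0$, we prove the non-stationary hydrodynamic limit in probability, assuming only that the initial profiles converge.
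\end{abstract}

\maketitle

\section{Introduction}

A conductor kept between two heat baths reaches a non-equilibrium stationary state (NESS). Thermodynamics predicts that this state has a smooth temperature profile, that it looks like a Gibbs state near each point, and that it has small Gaussian fluctuations correlated over macroscopic distances. A purely harmonic chain does not behave in this way, since it transports energy ballistically \cite{rll}.

Diffusive transport is restored by a noise that conserves energy. Bernardin and Olla \cite{bo} perturbed the unpinned harmonic chain by exchanges of kinetic energy between neighbours, proved Fourier's law and found a linear energy profile. Komorowski, Olla and Simon \cite{kos} added a tension at one end. Its work is converted into heat in the bulk, and the temperature profile becomes a parabola. They computed the stationary current for every noise strength $\ga>0$. The averaged energy profile, stationary or not, was obtained only for $\ga=1$, where kinetic and potential energy enter the macroscopic current with equal weights. The other values of $\ga$ were left as a conjecture. The same restriction appears in Bernardin's hydrodynamic limit for the periodic chain \cite{ber}.

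More is known about the time evolution when the noise flips velocities. The periodic chain is treated in \cite{simon} by relative entropy. Averaged profiles are obtained in \cite{kos18} for the periodic chain and in \cite{kos21,kos24} for open chains. Recently \cite{kos26} proved a law of large numbers for the pinned periodic chain, under a fourth moment assumption on the initial data. Its extension to unpinned chains and to the noise of \cite{bo} is mentioned there as expected.

Local equilibrium in a NESS has been proved by duality for purely stochastic models \cite{kmp}, and for the harmonic crystal with self-consistent reservoirs, whose NESS is Gaussian \cite{bll}. Exact correlations for our noise without the Hamiltonian dynamics are found in \cite{gkr}. Stationary fluctuations are understood for exclusion processes \cite{spohn,lmo}, and were studied through fluctuating hydrodynamics for the velocity flip chain in \cite{bkll}. To our knowledge, neither local equilibrium nor a central limit theorem was known for the NESS of \cite{bo,kos}, even for $\ga=1$.

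In this article we establish all three predictions for the model of \cite{kos}, for all values of its parameters. Theorem \ref{th:profile} determines the whole stationary covariance matrix up to $O(1/n)$ in operator norm. In particular it gives the conjectured profile, uniformly up to the boundary. Theorem \ref{th:le} gives local equilibrium and Theorem \ref{th:clt} the Gaussian fluctuations. Theorem \ref{th:hl} is the hydrodynamic limit for every $\ga>0$. It requires no entropy or moment bound on the initial data.

\medskip

We briefly describe the method. Entropy estimates are not used. The cumulants of the NESS solve a triangular system of Poisson equations for the dynamics without force and at zero temperature, a form of duality in the spirit of \cite{kmp,gkr}. The equation for the covariance has an explicit approximate solution, whose error is controlled by the maximum principle. To build it we combine the fluctuation-dissipation relation of \cite{bo,kos} with a virial identity of the kind used for velocity flips in \cite{kos24}. Higher cumulants are estimated by a Dirichlet form on the coefficients of polynomials. This supplies the moment bounds that entropy does not give.

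\medskip

Section \ref{sec:model} defines the model and Section \ref{sec:results} states the results. In Section \ref{sec:stat} we derive the equations for the cumulants and the algebraic identities. Section \ref{sec:moments} contains the moment bounds and Section \ref{sec:fluct} the central limit theorem. The time evolution is treated in Appendix \ref{sec:app}.

\section{Microscopic dynamics and macroscopic behaviour}\label{sec:model}

\subsection{Open chain of oscillators}

A configuration is a vector $z=(r_1,\dots,r_n,p_0,\dots,p_n)\in\R^{2n+1}$ of stretches and momenta. We set $r_0=r_{n+1}=0$ and $\cE_x=\frac12(p_x^2+r_x^2)$. A generic coordinate is denoted by $z_a$, and $u_a=x/n$ if $z_a$ is $r_x$ or $p_x$. The Euclidean norms of $z$ and of $(p_0,\dots,p_n)$ are $|z|$ and $|p|$.

Fix $\ga,\tg>0$, temperatures $T_\pm\ge0$ and a tension $\tau\in\R$. Let
\[
\ga_x=\ga\quad(0<x<n),\qquad \ga_0=\ga_n=\tfrac12(\ga+\tg),\qquad N=\sum_{x=0}^n\ga_x=\ga n+\tg .
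\]
In the diffusive time scale, the dynamics of \cite{kos} is
\begin{equation}\label{sde}
\begin{aligned}
\dd r_x&=n^2(p_x-p_{x-1})\,\dd t,\\
\dd p_x&=n^2\big(r_{x+1}-r_x-\ga_xp_x+\tau1_{x=n}\big)\dd t
+n\sqrt\ga\,\big(p_{x-1}\dd w_{x-1}-p_{x+1}\dd w_x\big)\\
&\quad+n\sqrt{\tg T_-}\,1_{x=0}\,\dd\tilde w_-+n\sqrt{\tg T_+}\,1_{x=n}\,\dd\tilde w_+ .
\end{aligned}
\end{equation}
Here $w_0,\dots,w_{n-1},\tilde w_\pm$ are independent Wiener processes and $w_{-1}=w_n=0$. Write $\partial_x=\partial/\partial p_x$ and $X_x=p_{x+1}\partial_x-p_x\partial_{x+1}$. The generator is $n^2\cL$, where
\begin{align*}
\cL&=\cG+\tau\partial_n+\tfrac{\tg}2\big(T_-\partial_0^2+T_+\partial_n^2\big),\\
\cG&=A+\frac\ga2\sum_{x=0}^{n-1}X_x^2-\frac{\tg}2\big(p_0\partial_0+p_n\partial_n\big),\\
A&=\sum_{x=1}^n(p_x-p_{x-1})\partial_{r_x}+\sum_{x=0}^n(r_{x+1}-r_x)\partial_x .
\end{align*}
The tension is constant, except in Section \ref{sec:macro}, Theorem \ref{th:hl} and Appendix \ref{sec:app}, where it is a $C^1$ function of time.

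\subsection{Macroscopic equations}\label{sec:macro}

Put $\kappa=\frac12(\ga+\ga^{-1})$ and $\sigma=\frac12(\ga-\ga^{-1})$. The equations proposed in \cite{kos} for the stretch $r(t,u)$ and the energy $e=e_{\rm th}+\frac12r^2$, $u\in[0,1]$, are
\begin{equation}\label{pde}
\begin{gathered}
\partial_tr=\ga^{-1}\partial_u^2r,\qquad \partial_te_{\rm th}=\kappa\,\partial_u^2e_{\rm th}+\ga^{-1}(\partial_ur)^2,\\
r(t,0)=0,\quad r(t,1)=\tau(t),\quad e_{\rm th}(t,0)=T_-,\quad e_{\rm th}(t,1)=T_+ .
\end{gathered}
\end{equation}
We allow an initial stretch $r^{\rm in}\in L^2$ and an initial energy $e^{\rm in}$ that is a finite measure. Then $r$ is continuous in time with values in $L^2$, the source $(\partial_ur)^2$ is integrable on bounded time intervals, and $e_{\rm th}$ is given by Duhamel's formula. For smooth $h$ with $h(0)=h(1)=0$,
\begin{equation}\label{weak}
\int_0^1 h\,e(t)\,\dd u-\int h\,\dd e^{\rm in}=\int_0^t\!\!\int_0^1h''\Big(\kappa e-\frac\sigma2r^2-\lambda\Big)\dd u\,\dd s ,
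\end{equation}
where $\lambda(s,\cdot)$ is the affine function equal to $\kappa T_-$ at $0$ and to $\kappa T_++\tau(s)^2/(2\ga)$ at $1$.

\subsection{Stationary non-equilibrium states}

For constant $\tau$, the stationary solution of \eqref{pde} has stretch $\tau u$ and temperature
\begin{equation}\label{T}
T(u)=T_-+(T_+-T_-)u+\alpha\,u(1-u),\qquad \alpha=\frac{\tau^2}{1+\ga^2}.
\end{equation}
The process \eqref{sde} has a unique stationary law $\mu_{\rm ss}$, and all its moments are finite (Proposition \ref{prop:exist}). We denote its expectation by $\av{\cdot}$. As in \cite{kos}, the mean $m=\av z$ is given by
\begin{equation}\label{mean}
\av{p_x}=\bar p:=\frac\tau N,\qquad \av{r_x}=\tau\rho_x,\qquad \rho_x:=\frac{\ga_0+\dots+\ga_{x-1}}N=\frac xn+O\Big(\frac1n\Big).
\end{equation}
We let $Y=z-m$, and we denote by $K(u,v)=\min(u,v)-uv$ the Dirichlet Green function of $[0,1]$.

Throughout, $n$ is large. Constants do not depend on $n$ or on the sites. They may depend on $\ga,\tg,T_\pm$, on a bound for $|\tau|$, on the degrees of the polynomials and on the test functions.

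\section{Main results}\label{sec:results}

All the results hold for arbitrary $\ga,\tg>0$ and $T_\pm\ge0$. Let $\mathbf C_n$ be the covariance matrix of $\mu_{\rm ss}$ and $\mathbf T_n$ the diagonal matrix with entries $T(u_a)$. Let $\mathbf K_n$ be the matrix whose $(r_x,r_y)$ entry is $K(\frac xn,\frac yn)$ and whose other entries vanish.

\begin{theorem}[Stationary energy profile]\label{th:profile}
We have
\begin{equation}\label{op}
\Big\|\mathbf C_n-\mathbf T_n+\frac\alpha n\,\mathbf K_n\Big\|_{\rm op}\le\frac Cn .
\end{equation}
In particular,
\[
\max_{0\le x\le n}\Big|\av{p_x^2}-T\Big(\frac xn\Big)\Big|\le\frac Cn,\qquad
\max_{1\le x\le n}\Big|\av{\cE_x}-T\Big(\frac xn\Big)-\frac{\tau^2x^2}{2n^2}\Big|\le\frac Cn .
\]
Unless $\tau=0$ and $T_-=T_+$, the first maximum is at least $c/n$ for some $c>0$.
\end{theorem}

\begin{remark}
This extends \cite[Theorem 3.3]{kos} to every $\ga$, the mechanical energy being understood as $\frac12\av{r_x}^2$. Equipartition holds between $\av{p_x^2}$ and the \emph{variance} of $r_x$. The uncentred difference $\av{p_x^2}-\av{r_x^2}$, which appears in the term $\mathcal H_n^{\rm m}$ of \cite{kos}, is asymptotic to $-\tau^2(x/n)^2$. So that term does not vanish in general, and its limit is exactly what is needed to obtain \eqref{T}.
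\end{remark}

Let $\nu_n$ be the local Gibbs measure: the coordinates are independent Gaussians, $z_a$ has variance $T(u_a)$, $p_x$ has mean $0$ and $r_x$ has mean $\tau x/n$.

\begin{theorem}[Local equilibrium]\label{th:le}
For $k\ge3$, the $k$-th cumulant of $v\cdot z$ under $\mu_{\rm ss}$ satisfies
\begin{equation}\label{cum}
\sup_{|v|=1}\big|\operatorname{cum}_k(v\cdot z)\big|\le\frac{C_k}{\sqrt n}.
\end{equation}
Consequently, for every $k\ge1$,
\begin{equation}\label{le}
\max_{a_1,\dots,a_k}\Big|\av{z_{a_1}\cdots z_{a_k}}-\int z_{a_1}\cdots z_{a_k}\,\dd\nu_n\Big|\le\frac{C_k}{\sqrt n}.
\end{equation}
If $\tau\ne0$ and $k=3$, the supremum in \eqref{cum} is at least $c/\sqrt n$ for some $c>0$.
\end{theorem}

Thus the NESS seen from the site $[nu]$, $0<u<1$, converges with all its moments to the Gibbs measure with tension $\tau u$ and temperature $T(u)$. We expect the true order in \eqref{le} to be $1/n$, but prove this only for $k\le2$.

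For $G,h\in C[0,1]$ define the fluctuation fields of stretch and thermal energy,
\[
\xi_n(G)=\frac1{\sqrt n}\sum_{x=1}^nG\Big(\frac xn\Big)\big(r_x-\av{r_x}\big),\qquad
\theta_n(h)=\frac1{2\sqrt n}\sum_ah(u_a)\big(Y_a^2-\av{Y_a^2}\big).
\]
Let $(G_t,h_t)$ be the solution, starting from $(G,h)$ and with zero boundary values, of
\begin{equation}\label{back}
\partial_t(G_t,h_t)=\cA(G_t,h_t),\qquad \cA(G,h):=\big(\ga^{-1}(G''-2\tau h'),\ \kappa h''\big).
\end{equation}
Set
\[
\cV(G,h)=\int_0^1\Big(2\kappa\,T^2(h')^2+\frac2\ga\,T\,(G'-\tau h)^2\Big)\dd u,\qquad
\Sigma^2(G,h)=\int_0^\infty\cV(G_t,h_t)\,\dd t .
\]
By the energy inequality for \eqref{back}, $\Sigma^2$ is a bounded quadratic form on $L^2\times L^2$.

\begin{theorem}[Stationary fluctuations]\label{th:clt}
For every matrix $(F_{ab})$,
\begin{equation}\label{var}
\Var_{\mu_{\rm ss}}\Big(\sum_{a,b}F_{ab}Y_aY_b\Big)\le C\sum_{a,b}F_{ab}^2 .
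\end{equation}
For all $G,h\in C[0,1]$, the law of $\xi_n(G)+\theta_n(h)$ under $\mu_{\rm ss}$ converges to the centred Gaussian law with variance $\Sigma^2(G,h)$.
\end{theorem}

The fluctuation field of the total energy is $\theta_n(h)+\xi_n(\tau uh)+o(1)$. In particular the empirical energy profile satisfies a law of large numbers, with variance $O(1/n)$. Long range correlations are visible in two special cases, obtained by differentiating $\int TG_t^2$ and $\int T^2h_t^2$ in time:
\begin{align*}
\Sigma^2(G,0)&=\int TG^2-\alpha\iint K(u,v)G(u)G(v),\\
\Sigma^2(0,h)&=\int T^2h^2+(T_+-T_-)^2\iint K(u,v)h(u)h(v)\qquad\text{if }\tau=0 .
\end{align*}

Our last result concerns the evolution in time.

\begin{theorem}[Hydrodynamic limit]\label{th:hl}
Let $\tau\in C^1[0,\infty)$ and let $z(0)$ be independent of the noises. Suppose that, for every $G\in C[0,1]$, in probability,
\[
\frac1n\sum_xG\Big(\frac xn\Big)r_x(0)\to\int_0^1G\,r^{\rm in}\,\dd u,\qquad \frac1n\sum_xG\Big(\frac xn\Big)\cE_x(0)\to\int G\,\dd e^{\rm in},
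\]
with $r^{\rm in}$ and $e^{\rm in}$ deterministic. Let $(r,e)$ solve \eqref{pde}. Then, for every $t>0$ and every continuous $G$ with $G(0)=G(1)=0$, in probability,
\[
\frac1n\sum_xG\Big(\frac xn\Big)r_x(t)\to\int_0^1G\,r(t)\,\dd u,\qquad \frac1n\sum_xG\Big(\frac xn\Big)\cE_x(t)\to\int_0^1G\,e(t)\,\dd u .
\]
\end{theorem}

\section{The stationary state}\label{sec:stat}

\subsection{The dynamics on polynomials}

Let $\cP_k$, $k\ge1$, be the space of homogeneous polynomials of degree $k$ in $z$. We give it the Fischer (or Bargmann--Fock) scalar product $(F,F')=F(\nabla)F'$. Distinct monomials are orthogonal, and multiplication by $z_a$ is adjoint to $\partial_{z_a}$. Moreover $\|F\|^2/k!$ is the sum of the squared entries of the symmetric coefficient tensor of $F$. Hence rotations act isometrically, and
\begin{equation}\label{fock}
\sum_a\|\partial_{z_a}F\|^2=k\|F\|^2,\qquad \|FF'\|\le C\|F\|\|F'\|,\qquad |F(z)|\le\|F\|\,|z|^k .
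\end{equation}
The operator $\cG$ preserves $\cP_k$. Since $A$ and the $X_x$ are antisymmetric,
\[
D(F):=-(F,\cG F)=\frac\ga2\sum_{x=0}^{n-1}\|X_xF\|^2+\frac{\tg}2\big(\|\partial_0F\|^2+\|\partial_nF\|^2\big).
\]

\begin{lemma}\label{lem:dir}
Let $F\in\cP_k$.
\begin{enumerate}
\item[(i)] $\max_x\|\partial_xF\|^2\le CnD(F)$.
\item[(ii)] For each $x$ let $f_x$ be a monomial of degree $k$ in the coordinates at distance at most $2$ from $x$. Suppose that $f_x$ contains a momentum and some other coordinate, or that $f_x=p_x^4$. Then $\sum_x|(F,f_x)|\le CnD(F)^{1/2}$.
\item[(iii)] $X_xF=p_xF_1+p_{x+1}F_2$, with $\|F_1\|,\|F_2\|\le\|X_xF\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The isometry $O_x=\exp(\frac\pi2X_x)$ is a quarter turn in the plane $(p_x,p_{x+1})$. So $\|\partial_{x+1}F\|=\|\partial_xO_xF\|$, while $\|O_xF-F\|\le\frac\pi2\|X_xF\|$. By \eqref{fock} and induction on $y$,
\begin{equation}\label{path}
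\|\partial_yF\|\le\|\partial_0F\|+C\sum_{y'<y}\|X_{y'}F\| .
\end{equation}
The Cauchy--Schwarz inequality gives (i).

For (ii), consider the first type of monomial. Let $p_y$ be the leftmost momentum in $f_x$ and $z_a$ another coordinate in $f_x$. Then $\partial_{z_a}$ commutes with $\partial_0$ and with $X_{y'}$ for $y'<y$. Applying \eqref{path} to $\partial_{z_a}F$ we get
\[
(F,f_x)^2\le C\|\partial_y\partial_{z_a}F\|^2\le Cn\Big(\|\partial_{z_a}\partial_0F\|^2+\sum_{y'=0}^{n-1}\|\partial_{z_a}X_{y'}F\|^2\Big).
\]
Each index $a$ is used by a bounded number of sites $x$. By \eqref{fock} we obtain $\sum_x(F,f_x)^2\le CnD(F)$, which implies the claim. For the second type use $p_x^4=3p_x^2p_{x+1}^2-X_x(p_x^3p_{x+1})$ and the antisymmetry of $X_x$ when $x<n$, and $|(F,p_n^4)|\le C\|\partial_nF\|$.

Finally, every monomial of $X_xF$ is divisible by $p_x$ or by $p_{x+1}$. Grouping the monomials accordingly gives (iii).
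\end{proof}

Let $\Phi_{s,t}$ be the random fundamental matrix of \eqref{sde} with $\tau=T_\pm=0$. Then $e^{n^2t\cG}F(v)=\E F(\Phi_{0,t}v)$. By It\^o's formula, $|\Phi_{s,t}v|\le|v|$ almost surely.

\begin{proposition}\label{prop:exist}
The eigenvalues of $\cG$ on $\cP_k$ have negative real parts. The operator
\[
R:=(-\cG)^{-1}=\int_0^\infty e^{t\cG}\,\dd t
\]
maps non-negative polynomials in $\cP_k$ to non-negative polynomials. The process \eqref{sde} has a unique stationary law, and all its moments are finite.
\end{proposition}

\begin{proof}
Suppose that $\cG F=\mu F$, with $F$ complex and $\operatorname{Re}\mu\ge0$. Then $D$ vanishes on the real and imaginary parts of $F$, so $F$ does not depend on the momenta, by Lemma \ref{lem:dir}(i). Hence $\mu F=\sum_x(p_x-p_{x-1})\partial_{r_x}F$. Comparing the coefficients of the momenta gives $\partial_{r_x}F=0$ for all $x$, so $F=0$. Positivity of $R$ follows from its probabilistic representation.

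Since $\cL-\cG$ lowers the degree, $e^{t\cL}F$ converges to a constant for every polynomial $F$. The solution started at $0$ therefore has bounded moments, and a stationary law exists. Two solutions driven by the same noises differ by $\Phi_{0,t}v$, which tends to $0$ in probability. This gives uniqueness and, by Fatou's lemma, finiteness of the moments.
\end{proof}

The next lemma turns a bound on $D$ into a pointwise bound.

\begin{lemma}\label{lem:point}
Let $F\in\cP_k$, $k\ge2$, satisfy $|\cG F(z)|\le c\,|p|^2|z|^{k-2}$. Then
\[
|F(v)|\le C\big(c+\sqrt{nD(F)}\big)|v|^k .
\]
\end{lemma}

\begin{proof}
Let $B=A-\sum_x\ga_xp_x\partial_x$ and let $v_t$ be the integral curve of this vector field starting at $v$. We have $\frac{\dd}{\dd t}|v_t|^2=-2\sum_x\ga_xp_x(t)^2$. Thus $|v_t|\le|v|$ and $\int_0^\infty|p(t)|^2\dd t\le C|v|^2$. Also $v_t\to0$, because $B=\cG$ on $\cP_1$. Next,
\[
\cG F-BF=\frac\ga2\sum_x\big(p_{x+1}^2\partial_x^2-2p_xp_{x+1}\partial_x\partial_{x+1}+p_x^2\partial_{x+1}^2\big)F .
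\]
By \eqref{fock} and Lemma \ref{lem:dir}(i), $|BF|\le C(c+\sqrt{nD(F)})|p|^2|z|^{k-2}$. Now integrate in $F(v)=-\int_0^\infty BF(v_t)\,\dd t$.
\end{proof}

\subsection{Equations for the cumulants}

Define linear forms $q_0,\dots,q_n$, the positions of the particles, by $q_x-q_{x-1}=r_x$ and $\sum_x(\ga_xq_x+p_x)=0$. Explicitly,
\begin{equation}\label{q}
q_x=\sum_{y=1}^n\big(1_{y\le x}-1+\rho_y\big)r_y-\frac1N\sum_{y=0}^np_y .
\end{equation}
Applying $\cG$ to the two defining relations, and $X_y$ to \eqref{q}, we find
\begin{equation}\label{Gq}
\cG q_x=p_x,\qquad X_yq_x=-(p_{y+1}-p_y)/N .
\end{equation}

Let $\Theta$ reverse the signs of the stretches. Let $\Lambda_k(v)=\frac1{k!}\operatorname{cum}_k(\Theta v\cdot z)$, so that $\Lambda_k\in\cP_k$.

\begin{proposition}\label{prop:cum}
We have $\Lambda_1=-\tau q_n$, which is \eqref{mean}, and
\begin{align}
2\Lambda_2&=R\Big(\tg\big(T_-p_0^2+T_+p_n^2\big)+\ga\bar p^2\sum_{x=0}^{n-1}(p_{x+1}-p_x)^2\Big),\label{L2}\\
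\Lambda_k&=\frac\ga2\,R\Big(\sum_{i=1}^{k-1}\sum_{x=0}^{n-1}X_x\Lambda_i\;X_x\Lambda_{k-i}\Big),\qquad k\ge3 .\label{Lk}
\end{align}
\end{proposition}

\begin{proof}
On the bilinear form $\Theta v\cdot z$, the vector fields $A$, $p_0\partial_0$ and $p_n\partial_n$ act in the same way in $z$ and in $v$, while $X_x$ acts with opposite signs. Therefore, as formal power series in $v$,
\[
\cL_z\,e^{\Theta v\cdot z}=\Big(\cG_v+\tau v_{p_n}+\tfrac{\tg}2\big(T_-v_{p_0}^2+T_+v_{p_n}^2\big)\Big)e^{\Theta v\cdot z}.
\]
The left side has stationary average $0$. Write $\av{e^{\Theta v\cdot z}}=e^{\Lambda(v)}$ with $\Lambda=\sum_k\Lambda_k$, and rename the coordinates of $v$ as $r_x,p_x$. Then
\[
\cG\Lambda+\frac\ga2\sum_x(X_x\Lambda)^2+\tau p_n+\frac{\tg}2\big(T_-p_0^2+T_+p_n^2\big)=0 .
\]
The terms of degree $1$ give $\Lambda_1=\tau Rp_n=-\tau q_n$, so $X_x\Lambda_1=\bar p(p_{x+1}-p_x)$. The higher degrees give \eqref{L2} and \eqref{Lk}.
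\end{proof}

\subsection{Fluctuation-dissipation relations}

For quadratic forms, $F=O(F')$ means that $|F|\le CF'$ pointwise. Set
\[
\beta=p_0^2+r_1^2+p_1^2+p_{n-1}^2+r_n^2+p_n^2,\qquad \omega=n^{-1}\beta+n^{-3}|z|^2 .
\]
For smooth functions $g,h$ on $[0,1]$ write $g_x=g(x/n)$, $h_x=h(x/n)$, and define
\begin{align*}
H_g&=\sum_{x=0}^ng_x(p_x^2+r_x^2),\qquad
M_g=\frac12\sum_{x=1}^n(g_x-g_{x-1})\,r_x\,(q_x+q_{x-1}),\\
E_h&=\sum_{x=1}^nh_xr_x^2+h_1p_0^2+h_np_n^2+\sum_{x=1}^{n-1}\Big(\frac{h_x+h_{x+1}}2\,p_x^2-\frac{h_{x+1}-h_x}\ga\,p_x(r_x+r_{x+1})\Big),\\
I_g&=\sum_{x=1}^ng_x\zeta_x,\qquad \zeta_x=p_{x-1}p_x+r_xr_{x+1}-\tfrac12(r_x^2+p_x^2),\\
W_g&=\sum_{x=0}^ng_x\big(q_xp_x+\tfrac12\ga_xq_x^2\big),\qquad
\phi_x=\ga^{-1}(r_x^2+p_{x-1}p_x)+\tfrac\ga2(p_{x-1}^2+p_x^2).
\end{align*}
The first identity below is the fluctuation-dissipation relation of \cite{bo,kos}. The second is a variant of a computation in \cite[Section 5]{kos}. The third is the virial identity.

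\begin{lemma}\label{lem:fd}
We have
\begin{align}
\cG E_h&=-\sum_{x=1}^{n-1}(h_{x+1}-h_x)(\phi_{x+1}-\phi_x)-\tg\big(h_1p_0^2+h_np_n^2\big),\label{fd1}\\
\cG I_g&=-3\ga\sum_{x=1}^ng_xp_{x-1}p_x+O\big(\beta+|z|^2/n\big),\label{fd2}\\
\cG W_g&=\sum_{x=0}^ng_x(p_x^2-r_x^2)-M_g+O\big(|z|^2/n\big).\label{fd3}
\end{align}
\end{lemma}

\begin{proof}
Let $\delta_x=h_{x+1}-h_x$. Applied to the terms of $E_h$ that are squares, $\cG$ gives
\[
-\sum_{x=1}^{n-1}\delta_x\Big(p_x(r_x+r_{x+1})+\frac\ga2(p_{x+1}^2-p_{x-1}^2)\Big)-\tg\big(h_1p_0^2+h_np_n^2\big).
\]
For $0<x<n$ we also have
\[
\cG\big(p_x(r_x+r_{x+1})\big)=r_{x+1}^2-r_x^2+p_x(p_{x+1}-p_{x-1})-\ga p_x(r_x+r_{x+1}).
\]
These two formulas yield \eqref{fd1}.

Let $\eta_x=r_xp_{x+1}-\frac\ga2(p_{x+1}^2-p_x^2)$. For $1<x<n$, we have $A\zeta_x=r_xp_{x+1}-r_{x-1}p_x$ and $\sum_yX_y^2(p_{x-1}p_x)=-6p_{x-1}p_x$. Hence
\[
\cG\zeta_x=-3\ga p_{x-1}p_x+\eta_x-\eta_{x-1}.
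\]
The same computation at the ends gives $\cG\zeta_1=\eta_1+O(\beta)$ and $\cG\zeta_n=-\eta_{n-1}+O(\beta)$. Summation by parts proves \eqref{fd2}.

By \eqref{Gq} and the rule $\cG(FF')=F\cG F'+F'\cG F+\ga\sum_yX_yF\,X_yF'$,
\[
\cG W_g=\sum_xg_xp_x^2+\sum_xg_xq_x(r_{x+1}-r_x)+O(|p|^2/n).
\]
The second sum equals $-\sum_{x=1}^nr_x(g_xq_x-g_{x-1}q_{x-1})=-\sum_{x=1}^n\frac12(g_x+g_{x-1})r_x^2-M_g$. This proves \eqref{fd3}.
\end{proof}

We record some bounds that follow from the definitions and \eqref{q}:
\begin{equation}\label{sizes}
\begin{gathered}
E_h=H_h+O(|z|^2/n),\qquad I_g=O(|z|^2),\qquad W_g=O(n^2|z|^2),\\
D(I_g)\le Cn,\qquad D(W_g)\le Cn^2,\qquad \|n^{-2}W_g\|+\|M_g\|\le C .
\end{gathered}
\end{equation}
Indeed, $\partial_yW_g=g_yq_y-N^{-1}\sum_xg_x(p_x+\ga_xq_x)$ has norm $O(\sqrt n)$, and all the coefficients of $n^{-2}W_g$ and $M_g$ are $O(1/n)$.

\begin{proposition}[Approximate solutions]\label{prop:approx}
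For smooth $h$, the form
\[
Q^0_h=E_h+n^{-2}\Big(\frac1{3\ga^2}I_{h''}-\sigma W_{h''}\Big)
\]
satisfies
\begin{equation}\label{approx}
\cG Q_h^0=n^{-2}\big(\kappa H_{h''}+\sigma M_{h''}\big)-\tg\big(h(0)p_0^2+h(1)p_n^2\big)+O(\omega).
\end{equation}
\end{proposition}

\begin{proof}
Put $g=h''$. Summing by parts in \eqref{fd1}, and using $\phi_1,\phi_n=O(\beta)$, we get
\[
\cG E_h=n^{-2}\sum_{x=1}^ng_x\phi_x-\tg\big(h(0)p_0^2+h(1)p_n^2\big)+O(\omega).
\]
Since $\kappa+\sigma=\ga$ and $\kappa-\sigma=\ga^{-1}$,
\[
\sum_{x=1}^ng_x\phi_x=\kappa H_g+\sigma\sum_{x=0}^ng_x(p_x^2-r_x^2)+\frac1\ga\sum_{x=1}^ng_xp_{x-1}p_x+O(\beta+|z|^2/n).
\]
Now use \eqref{fd2} and \eqref{fd3}.
\end{proof}

\section{Moment bounds under the stationary state}\label{sec:moments}

\subsection{The maximum principle}

\begin{proposition}\label{prop:res}
If $F\in\cP_2$ and $F=O(\omega)$, then
\[
RF=O(|z|^2/n),\qquad D(RF)\le C/n^2 .
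\]
\end{proposition}

\begin{proof}
We start at the boundary, with the functions used in \cite[Section 5]{kos}:
\begin{align*}
\cG(p_0r_1)&=r_1^2+p_0(p_1-p_0-\ga_0r_1),& \cG p_0^2&=\ga p_1^2+2p_0(r_1-\ga_0p_0),\\
\cG(-p_nr_n)&=r_n^2+p_n(p_{n-1}-p_n+\ga_nr_n),& \cG p_n^2&=\ga p_{n-1}^2-2p_n(r_n+\ga_np_n).
\end{align*}
Also $\cG|z|^2=-\tg(p_0^2+p_n^2)$. By Young's inequality, if $C_0$ is large, the form $F_0=p_0r_1+p_0^2-p_nr_n+p_n^2-C_0|z|^2$ satisfies $\cG F_0\ge c\beta$ with $c>0$. Since $R$ preserves positivity,
\[
R\beta\le-F_0/c\le C|z|^2 .
\]

Next take $h(u)=u(1-u)$ in \eqref{approx}. As $h''$ is constant, $M_{h''}=0$, and $\cG Q_h^0=-2\kappa n^{-2}|z|^2+O(\omega)$. Applying $R$ and using \eqref{sizes},
\[
2\kappa n^{-2}R\big(|z|^2\big)\le C|z|^2+Cn^{-1}R\beta+Cn^{-3}R\big(|z|^2\big).
\]
For large $n$ the last term is absorbed in the left side. So $R(|z|^2)\le Cn^2|z|^2$ and $R\omega\le C|z|^2/n$, which proves the first claim.

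Identify quadratic forms with symmetric matrices. Evaluating $|F|\le C\omega$ on an orthonormal eigenbasis of $F$ shows that the trace norm of $F$ is at most $C\operatorname{tr}\omega\le C/n$. Hence
\[
D(RF)=(RF,F)\le2\|RF\|_{\rm op}\|F\|_{\rm tr}\le C/n^2 .\qedhere
\]
\end{proof}

Together with \eqref{approx} and \eqref{sizes}, this has the following consequence, used in Section \ref{sec:fluct} and in the Appendix.

\begin{corollary}\label{cor:Q}
Let $h$ be smooth with $h(0)=h(1)=0$, and let $Q_h\in\cP_2$ be the solution of $n^2\cG Q_h=\kappa H_{h''}+\sigma M_{h''}$. Then
\[
Q_h=H_h-\sigma n^{-2}W_{h''}+O(|z|^2/n),\qquad D(Q_h-E_h)\le C/n^2 .
\]
\end{corollary}

\subsection{Proof of Theorem \ref{th:profile}}

By \eqref{fd2} and \eqref{fd3} with $g=1$,
\[
\sum_{x=0}^{n-1}(p_{x+1}-p_x)^2=|z|^2+\cG\Big(W_1+\frac2{3\ga}I_1\Big)+O(\beta+|z|^2/n).
\]
We have $\ga\bar p^2=\tau^2/(\ga n^2)+O(n^{-3})$ and $\kappa T''=-2\kappa\alpha=-\tau^2/\ga$. So \eqref{approx} with $h=T$ shows that the argument of $R$ in \eqref{L2} equals
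\[
-\cG\Big(Q_T^0-\frac{\tau^2}{\ga n^2}\Big(W_1+\frac2{3\ga}I_1\Big)\Big)+O(\omega).
\]
The total coefficient of $n^{-2}W_1$ in the bracket is $2\alpha(\sigma-\kappa)=-2\alpha/\ga$. Proposition \ref{prop:res} and \eqref{sizes} now give
\begin{equation}\label{L2sol}
2\Lambda_2=H_T-\frac{2\alpha}{\ga n^2}W_1+O(|z|^2/n),\qquad D(2\Lambda_2-E_T)\le\frac C{n^2}.
\end{equation}
From \eqref{q} we obtain $\sum_xq_xp_x=O(n|z|^2)$ and
\[
\sum_x\ga_xq_x^2=N\sum_{x,y}K(\rho_x,\rho_y)r_xr_y+\frac1N\Big(\sum_xp_x\Big)^2 .
\]
Since $K$ is Lipschitz, it follows that
\[
\frac2{\ga n^2}W_1=\frac1n\sum_{x,y}K\Big(\frac xn,\frac yn\Big)r_xr_y+O(|z|^2/n).
\]
The matrix of $2\Lambda_2$ is $\Theta\mathbf C_n\Theta$, and $\Theta$ commutes with $\mathbf T_n$ and $\mathbf K_n$. This proves \eqref{op}. The bounds on the profiles follow from \eqref{op} and \eqref{mean}.

It remains to prove the lower bound. The identity $\av{\cL|z|^2}=0$ reads
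\[
\av{p_0^2}-T_-+\av{p_n^2}-T_+=\frac{2\tau^2}{\tg N},
\]
which settles the case $\tau\ne0$. If $\tau=0$, we use $\av{\cL E_h}=0$ with $h(u)=1-u$. By \eqref{fd1} and \eqref{op},
\[
(n-1)\tg\big(\av{p_0^2}-T_-\big)=\av{\phi_n-\phi_1}\longrightarrow2\kappa(T_+-T_-).
\]
The limit is not zero if $T_-\ne T_+$. \qed

\subsection{Higher cumulants}

We prove the upper bounds of Theorem \ref{th:le}. The lower bound is proved in Section \ref{sec:sharp}. Let
\[
d(F)^2=\sum_x\|X_xF\|^2\le CD(F),\qquad [F,F']_X=\sum_xX_xF\,X_xF' .
\]
Let $F\in\cP_i$, $F'\in\cP_j$, $Z\in\cP_k$ and $k=i+j$. By Lemma \ref{lem:dir}(i), (iii) and \eqref{fock},
\begin{align}
\big|(Z,[F,F']_X)\big|&\le C\sqrt{nD(Z)}\;d(F)\,d(F'),\label{b1}\\
\big|[F,F']_X(z)\big|&\le C\,d(F)\,d(F')\,|p|^2|z|^{k-2}.\label{b2}
\end{align}
For \eqref{b1} we have used $(Z,p_xF_1X_xF')=(\partial_xZ,F_1X_xF')$.

We have $X_x\Lambda_1=\bar p(p_{x+1}-p_x)$. The form $X_xE_T$ is a combination, with coefficients $O(1/n)$, of $p_xp_{x+1}$ and of products of a momentum and a stretch near $x$. Hence $d(\Lambda_1)+d(E_T)\le Cn^{-1/2}$. By \eqref{L2sol}, $\Lambda_2=\frac12E_T+\Lambda_2'$ with $d(\Lambda_2')\le C/n$.

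We claim that
\begin{equation}\label{Dk}
D(\Lambda_k)\le C_k/n^2,\qquad k\ge3 .
\end{equation}
Suppose that this holds in the degrees $3,\dots,k-1$. By \eqref{Lk},
\[
D(\Lambda_k)=\frac\ga2\sum_{i=1}^{k-1}\big(\Lambda_k,[\Lambda_i,\Lambda_{k-i}]_X\big).
\]
Substitute the decomposition of $\Lambda_2$. In a term containing $\Lambda_2'$, or some $\Lambda_i$ with $i\ge3$, one argument has $d\le C/n$ and the other has $d\le Cn^{-1/2}$. By \eqref{b1} such a term is at most $Cn^{-1}D(\Lambda_k)^{1/2}$. The only other terms are $[\Lambda_1,E_T]_X$, when $k=3$, and $[E_T,E_T]_X$, when $k=4$. Each is a sum of $O(n)$ local monomials with coefficients $O(n^{-2})$, and every monomial contains a momentum and another coordinate. Lemma \ref{lem:dir}(ii) bounds their contribution by $Cn^{-1}D(\Lambda_k)^{1/2}$ as well. This proves \eqref{Dk}.

By \eqref{Lk} and \eqref{b2}, $|\cG\Lambda_k|\le Cn^{-1}|p|^2|z|^{k-2}$. Lemma \ref{lem:point} then gives $|\Lambda_k(v)|\le Cn^{-1/2}|v|^k$, which is \eqref{cum}.

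By polarization, all joint cumulants of order $k\ge3$ of the coordinates are $O(n^{-1/2})$. Those of orders $1$ and $2$ differ from the cumulants of $\nu_n$ by $O(1/n)$, by \eqref{mean} and \eqref{op}. Moments are polynomials in cumulants, so \eqref{le} follows. \qed

\medskip

In the same way, \eqref{op} and \eqref{cum} give
\begin{equation}\label{lin}
\av{|v\cdot Y|^k}\le C_k|v|^k,\qquad v\in\R^{2n+1},\quad k\ge1 .
\end{equation}

\section{Fluctuations under the stationary state}\label{sec:fluct}

From now on polynomials are evaluated at $Y=z-m$, and $r_x,p_x,q_x$ denote the corresponding linear functions of $Y$. In these variables the drift of \eqref{sde} is linear, and the vector field of the noise $w_x$ is, up to a constant factor, $\hat X_x=X_x+\bar p(\partial_x-\partial_{x+1})$. Hence $\cL=\cG$ on $\cP_1$, while for $F\in\cP_2$
\begin{equation}\label{LY}
\cL F=\cG F+\cB F+\text{const},\qquad \cB F:=\ga\bar p\sum_xX_x(\partial_x-\partial_{x+1})F .
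\end{equation}
Note that $\cB F$ is a linear combination of momenta. We also have
\[
\Gamma(F):=\cL F^2-2F\cL F=\ga\sum_x(\hat X_xF)^2+\tg T_-(\partial_0F)^2+\tg T_+(\partial_nF)^2 .
\]

\subsection{The variance bound}

By Lemma \ref{lem:dir}(iii) and \eqref{lin}, $\av{(X_xF)^2}\le C\|X_xF\|^2$ for $F$ in $\cP_1$ or $\cP_2$. By Lemma \ref{lem:dir}(i), $\bar p^2\sum_x\|\partial_xF\|^2\le CD(F)$. Therefore
\begin{equation}\label{GD}
\av{\Gamma(F)}\le CD(F)\quad(F\in\cP_1\cup\cP_2),\qquad \|\cB F\|^2\le CD(F)\quad(F\in\cP_2).
\end{equation}
For $F\in\cP_2$, \eqref{LY} gives $e^{t\cL}F=F_t+\ell_t+c_t$. Here $F_t=e^{t\cG}F$, the $c_t$ are constants, and $\ell_t\in\cP_1$ solves $\dot\ell_t=\cG\ell_t+\cB F_t$ with $\ell_0=0$. We have $\int_0^\infty D(F_t)\dd t=\frac12\|F\|^2$. Since $D(\ell)=\sum_x\ga_x(\partial_x\ell)^2$ on $\cP_1$, and $\cB F_t$ involves only momenta,
\[
\frac12\frac{\dd}{\dd t}\|\ell_t\|^2\le-D(\ell_t)+C\sqrt{D(\ell_t)D(F_t)}\le-\frac12D(\ell_t)+CD(F_t).
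\]
Thus $\int_0^\infty D(\ell_t)\dd t\le C\|F\|^2$. We conclude that
\[
\Var F=\int_0^\infty\av{\Gamma(e^{t\cL}F)}\,\dd t\le C\|F\|^2 ,
\]
which is \eqref{var}.

\subsection{Corrected fields}

Let $G,h$ be smooth and vanish at $0$ and $1$. With $Q_h$ as in Corollary \ref{cor:Q}, define $\Psi_h=Q_h+R\cB Q_h$. By \eqref{LY} and stationarity,
\begin{equation}\label{LPsi}
n^2\cL\Psi_h=\kappa\big(H_{h''}-\av{H_{h''}}\big)+\sigma\big(M_{h''}-\av{M_{h''}}\big).
\end{equation}
By Corollary \ref{cor:Q} and \eqref{q}, the $(p_x,p_y)$ entry of the matrix of $Q_h$ is $h_x1_{x=y}+O(1/n)$. So the coefficient of $p_x$ in $\cB Q_h$ is $4\tau h_x/n+O(n^{-2})$. As $Rp_x=-q_x$,
\begin{equation}\label{RB}
R\cB Q_h=-\frac1n\sum_x\big(4\tau h_x+O(1/n)\big)q_x .
\end{equation}
For smooth $f$ put $\ell_f=\sum_xf_x(\ga_xq_x+p_x)$. By \eqref{Gq},
\begin{equation}\label{lf}
\cL\ell_f=-\sum_{x=1}^n(f_x-f_{x-1})r_x .
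\end{equation}
Finally, suppose that $c_x=-G'(x/n)+O(1/n)$ for $0<x<n$, and $c_0,c_n=O(1)$. Then $\sum_xc_x=O(1)$, and \eqref{q} gives
\begin{equation}\label{cq}
\sum_xc_xq_x=\sum_y\big(nG_y+O(1)\big)r_y+\sum_yO(1/n)\,p_y .
\end{equation}

Write $\Xi_n(G,h)=\xi_n(G)+\theta_n(h)$. Define, linearly in $(G,h)$,
\[
U=\frac{\Psi_h-\av{\Psi_h}}{2\sqrt n}+\frac{\ell_f}{n^{3/2}},\qquad f=\frac{2\tau h-G'}\ga .
\]

\begin{lemma}\label{lem:U}
As $n\to\infty$, both $U-\Xi_n(G,h)$ and $n^2\cL U-\Xi_n(\cA(G,h))$ tend to $0$ in $L^2(\mu_{\rm ss})$, and $n^2\Gamma(U)\to\cV(G,h)$ in $L^1(\mu_{\rm ss})$.
\end{lemma}

\begin{proof}
By Corollary \ref{cor:Q} and \eqref{sizes}, $\|Q_h-H_h\|\le C$. So, by \eqref{var}, the centred quadratic part of $U$ is $\theta_n(h)+O(n^{-1/2})$ in $L^2$. By \eqref{RB} the linear part of $U$ is $n^{-3/2}\sum_x(c_xq_x+f_xp_x)$, with $c_x$ as in \eqref{cq}. It therefore equals
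\begin{equation}\label{Ulin}
n^{-3/2}\sum_y\Big(\big(nG_y+O(1)\big)r_y+\big(f_y+O(1/n)\big)p_y\Big).
\end{equation}
By \eqref{lin} this is $\xi_n(G)+O(1/n)$ in $L^2$, and the first claim follows. The second claim follows from \eqref{LPsi} and \eqref{lf}, because $-f'=\ga^{-1}(G''-2\tau h')$ and $\Var M_{h''}\le C$.

For the last claim, \eqref{GD} and Corollary \ref{cor:Q} give $n\av{\Gamma(Q_h-E_h)}\le C/n$. We may thus replace $U$ by the sum $U^0$ of $E_h/(2\sqrt n)$ and \eqref{Ulin}. For $1\le x\le n-2$, a direct computation gives
\[
n^{3/2}\hat X_xU^0=-h'\Big(\frac xn\Big)a_x+\frac{\tau h-G'}\ga\Big(\frac xn\Big)(p_{x+1}-p_x)+O(1/n)
\]
in every $L^k(\mu_{\rm ss})$, where
\[
a_x=p_xp_{x+1}+\frac1{2\ga}\big(p_{x+1}(r_x+r_{x+1})-p_x(r_{x+1}+r_{x+2})\big).
\]
The two remaining bonds contribute $O(1/n)$ to $n^2\av{\Gamma(U^0)}$. So do the thermostats, because $h_1,h_n=O(1/n)$.

For independent centred Gaussians of variance $T$, the variable $a_x$ has second moment $(1+\ga^{-2})T^2$ and is orthogonal to $p_{x+1}-p_x$, whose second moment is $2T$. We now apply \eqref{le} in degrees up to $8$. It shows that the mean of $\frac\ga n\sum_x(n^{3/2}\hat X_xU^0)^2$ tends to $\cV(G,h)$ and that its variance tends to $0$.
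\end{proof}

\subsection{Proof of the central limit theorem}

By \eqref{var} and \eqref{lin},
\begin{equation}\label{Xi}
\av{\Xi_n(G,h)^2}\le\frac Cn\sum_x(G_x^2+h_x^2).
\end{equation}
Since $\Sigma^2$ is continuous on $L^2\times L^2$, it suffices to consider $G,h\in C_c^\infty(0,1)$. The solution of \eqref{back} is then smooth on $[0,\infty)\times[0,1]$ and tends to $0$ in $L^2$.

Let $\chi_n(t)=\av{\exp i\Xi_n(G_t,h_t)}$. For the polynomial $U$ associated with $(G_t,h_t)$, stationarity gives
\[
0=n^2\av{\cL e^{iU}}=\big\langle\big(in^2\cL U-\tfrac12n^2\Gamma(U)\big)e^{iU}\big\rangle .
\]
Hence, by Lemma \ref{lem:U}, for each $t$,
\[
\chi_n'(t)=i\big\langle\Xi_n(\cA(G_t,h_t))\,e^{i\Xi_n(G_t,h_t)}\big\rangle=\tfrac12\cV(G_t,h_t)\chi_n(t)+o(1).
\]
By \eqref{Xi} the error is bounded on bounded time intervals. Integrating,
\[
\chi_n(0)=\chi_n(t)\exp\Big(-\frac12\int_0^t\cV(G_s,h_s)\,\dd s\Big)+o(1).
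\]
Again by \eqref{Xi}, $\limsup_n|\chi_n(t)-1|$ tends to $0$ as $t\to\infty$. So $\chi_n(0)\to\exp(-\frac12\Sigma^2(G,h))$. As this applies to every multiple of $(G,h)$, Theorem \ref{th:clt} is proved. \qed

\subsection{The lower bound in Theorem \ref{th:le}}\label{sec:sharp}

Let $\tau\neq0$, and suppose that $\sqrt n\sup_{|v|=1}|\Lambda_3(v)|\to0$ along a subsequence. By polarization, along this subsequence and for all continuous $G,h$,
\[
\av{\xi_n(G)\theta_n(h)}=\frac1{2\sqrt n}\sum_ah(u_a)\av{\xi_n(G)Y_a^2}\longrightarrow0 .
\]
Choose non-negative, non-zero $G,h\in C_c^\infty(0,1)$, with the support of $G$ strictly to the left of that of $h$. Then $\cV(G,h)=\cV(G,0)+\cV(0,h)$. Let $U_1$ and $U_2$ correspond to $(G,0)$ and $(0,h)$. Stationarity gives
\[
\av{U_1\cL U_2}+\av{U_2\cL U_1}+\tfrac12\av{\Gamma(U_1+U_2)-\Gamma(U_1)-\Gamma(U_2)}=0 .
\]
Multiplying by $n^2$ and using Lemma \ref{lem:U}, we get $\av{\xi_n(G)\xi_n(h')}\to0$. But by \eqref{op} this covariance converges to
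\[
-\alpha\iint u(1-v)G(u)h'(v)\,\dd u\,\dd v=-\alpha\int uG\,\dd u\int h\,\dd v\neq0 ,
\]
a contradiction. \qed

\appendix

\section{Non-stationary behaviour}\label{sec:app}

We prove Theorem \ref{th:hl} on a fixed time interval $[0,t_*]$. From any subsequence we can extract a further one along which the initial convergences hold almost surely, for a countable dense set of functions $G$ containing the constant $1$. After conditioning we may thus assume that $z(0)$ is deterministic and $|z(0)|^2\le Cn$.

Let $m^1$ be the vector \eqref{mean} for $\tau=1$, and let $Y(t)=z(t)-\tau(t)m^1$. As in Section \ref{sec:fluct}, the letters $r_x,p_x,q_x$ refer to $Y$.

\subsection{Moment bounds}

\begin{lemma}\label{lem:mom}
We have
\[
\sup_{t\le t_*}\E|Y(t)|^k\le C_kn^{k/2}\quad(k\ge1),\qquad \E\int_0^{t_*}\sum_xp_x(t)^4\,\dd t\le Cn^{3/2}.
\]
\end{lemma}

\begin{proof}
Let $f=\sum_xp_x^4$. By Lemma \ref{lem:dir}(ii), $D(Rf)=(Rf,f)\le CnD(Rf)^{1/2}$, so $D(Rf)\le Cn^2$. Lemma \ref{lem:point} then gives
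\begin{equation}\label{deloc}
\E\int_s^\infty f(\Phi_{s,t}v)\,\dd t=n^{-2}Rf(v)\le Cn^{-1/2}|v|^4 .
\end{equation}
Let $z^0$ be a stationary solution of \eqref{sde} with tension $0$ and temperatures $T_\pm$. Let $z^1$ be one with tension $1$ and temperatures $0$. Both are driven by the same noises as $z$. By variation of constants,
\begin{align*}
z(t)={}&z^0(t)+\tau(t)z^1(t)+\Phi_{0,t}\big(z(0)-z^0(0)-\tau(0)z^1(0)\big)\\
&-\int_0^t\tau'(s)\,\Phi_{s,t}z^1(s)\,\dd s .
\end{align*}
The coordinates of $z^0$ and $z^1$ have bounded moments, by \eqref{le}. In each of the last two terms, the contraction $\Phi$ is independent of the vector on which it acts. Both bounds now follow from \eqref{deloc} and Minkowski's inequality, since $m^1$ has bounded entries.
\end{proof}

\subsection{The stretch}

Let $G(u)=\sin(\pi ju)$ and $f=-G'/\ga$. By \eqref{cq},
\[
n^{-2}\ell_f(Y)=\frac1n\sum_xG_xr_x+O(n^{-3/2}|Y|).
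\]
By It\^o's formula and \eqref{lf}, the drift of this process is
\[
-\frac{\pi^2j^2}\ga\,\frac1n\sum_xG_xr_x-\tau'(t)\int_0^1uG\,\dd u+O\big(n^{-3/2}|Y|+n^{-1}\big).
\]
Its quadratic variation grows at a rate at most $Cn^{-2}(1+|Y|^2)$. The function $y(t,u)=r(t,u)-\tau(t)u$ solves $\partial_ty=\ga^{-1}\partial_u^2y-\tau'u$ with zero boundary values. So Lemma \ref{lem:mom} and Gronwall's inequality give, for each $t$,
\[
\frac1n\sum_xG_xr_x(t)\longrightarrow\int_0^1G\,y(t)\,\dd u\quad\text{in }L^2(\mathbb P).
\]
Let $y_n(t)$ be the step function equal to $r_x(t)$ on $(\frac{x-1}n,\frac xn]$. Its $L^2(0,1)$ norm has bounded moments. Hence $\int Gy_n(t)\to\int Gy(t)$ in $L^2(\mathbb P)$ for every $G\in L^2(0,1)$. This proves the first assertion of Theorem \ref{th:hl}.

Let $\fq[y](u)=\int_0^1(1_{v\le u}-1+v)y(v)\,\dd v$ be the primitive of $y$ with mean zero. By \eqref{q}, $q_x/n=\fq[y_n](x/n)+O(n^{-3/2}|Y|)$. The map $\fq:L^2\to C[0,1]$ is compact. Therefore, with $q=\fq[y(t)]$, the quantity $\max_x|q_x(t)/n-q(x/n)|$ tends to $0$ in probability, and hence in every $L^k(\mathbb P)$. It follows that, for smooth $g$,
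\begin{equation}\label{qlim}
\frac1{n^2}\sum_xg_xq_x\to\int gq,\qquad \frac{W_g}{n^3}\to\frac\ga2\int gq^2,\qquad \frac{M_g}n\to\int g'qy .
\end{equation}
These limits, and those below, hold in $L^1(\mathbb P)$ for each $t$, with errors bounded uniformly in $t\le t_*$. They remain true if $\tau(t)$ is replaced by any number $\varsigma$ in the definitions of both $Y$ and $y$.

\subsection{The energy}

Let $h(u)=\sin(\pi ju)$ and $e_n(t,h)=(2n)^{-1}H_h(z(t))$. We must show that $e_n(t,h)\to\int he(t)$. Denote by $\Psi_h^\varsigma$ and $T^\varsigma$ the polynomial $\Psi_h$ and the profile \eqref{T} for the constant tension $\varsigma$. Define
\[
\fF_n(\varsigma,z)=\frac1{2n}\Big(\Psi_h^\varsigma(z-\varsigma m^1)-H_h(z)\Big).
\]
By Corollary \ref{cor:Q}, \eqref{RB} and \eqref{qlim}, $\fF_n(\varsigma,z(t))\to\fF(\varsigma,r(t))$, where
\[
\fF(\varsigma,r)=\int_0^1\Big(h\Big(\frac{\varsigma^2u^2}2-\varsigma ur\Big)-\frac{\sigma\ga}4h''q^2-2\varsigma hq\Big)\dd u,\qquad q=\fq[r-\varsigma u].
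\]
Both sides are polynomials of degree at most $2$ in $\varsigma$, so their derivatives in $\varsigma$ converge as well.

We apply It\^o's formula to $(2n)^{-1}\Psi_h^{\tau(t)}(Y(t))=e_n(t,h)+\fF_n(\tau(t),z(t))$. The quadratic variation of the martingale part is $\frac14\int\Gamma(\Psi_h)\,\dd t$, and we have the pointwise bound
\[
\Gamma(\Psi_h)\le Cn^{-2}\big(1+\max_xp_x^2\big)\big(1+|Y|^2\big).
\]
For the part $E_h$ this is seen from its definition. For $Q_h-E_h$ it follows from $D(Q_h-E_h)\le C/n^2$ and Lemma \ref{lem:dir}(i), (iii). For the linear part \eqref{RB} it holds because the coefficients of the momenta are $O(1/n)$. By Lemma \ref{lem:mom} and the Cauchy--Schwarz inequality, the martingale has variance $O(n^{-1/4})$.

The drift is the sum of $\tau'\partial_\varsigma\fF_n$ and of \eqref{LPsi} divided by $2n$. By Theorem \ref{th:profile}, the stationary averages in \eqref{LPsi} are $\av{H_{h''}}=2n\int h''T^{\tau(t)}+O(1)$ and $\av{M_{h''}}=O(1)$. Using \eqref{qlim} again, we arrive at
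\begin{equation}\label{en}
e_n(t,h)-e_n(0,h)=\kappa\int_0^te_n(s,h'')\,\dd s+J(t)+o(1),
\end{equation}
where
\begin{align*}
J(t)={}&\int_0^t\Big(\kappa\int h''\Big(\frac{\tau^2u^2}2-\tau ur-T^\tau\Big)+\frac\sigma2\int h'''qy+\tau'\partial_\varsigma\fF(\tau,r)\Big)\dd s\\
&-\fF(\tau(t),r(t))+\fF(\tau(0),r^{\rm in}).
\end{align*}

It remains to identify $J$. It is continuous, and $J(0)=0$. For positive times $\partial_sr=\ga^{-1}y''$, where primes on $y$ are derivatives in $u$. Since $y$ vanishes at the endpoints, $\fq[y'']=y'$. The chain rule and integration by parts give
\begin{align*}
\frac{\dd}{\dd s}\fF(\tau,r)-\tau'\partial_\varsigma\fF(\tau,r)
&=-\frac\tau\ga\int huy''-\frac\sigma2\int h''qy'-\frac{2\tau}\ga\int hy'\\
&=-\frac\tau\ga\int h''uy+\frac\sigma2\int h'''qy+\frac\sigma2\int h''y^2 .
\end{align*}
Substituting $r=y+\tau u$ and $\kappa-\sigma=\ga^{-1}$, we find
\[
J'(s)=-\int_0^1h''\Big(\frac\sigma2r^2+\kappa T^\tau+\frac{\tau^2u^2}{2\ga}\Big)\dd u .
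\]
By \eqref{T}, the function $\kappa T^\tau+\tau^2u^2/(2\ga)$ is affine in $u$, and it equals $\lambda$. Thus \eqref{en} is the weak equation \eqref{weak}, up to a vanishing error. Since $h''=-\pi^2j^2h$, Gronwall's inequality yields $e_n(t,h)\to\int he(t)$ in $L^1(\mathbb P)$ for every $t$.

Sine polynomials are uniformly dense among the continuous functions that vanish at $0$ and $1$. The energy bound of Lemma \ref{lem:mom} therefore completes the proof of Theorem \ref{th:hl}. \qed

\end{document}
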